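\documentclass[a4paper]{amsart}
\usepackage{amssymb}
\usepackage{dsfont}
\usepackage{hyperref}
\usepackage[a4paper]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\numberwithin{equation}{section}

\renewcommand*{\div}{\operatorname{div}}
\newcommand*{\id}{\operatorname{Id}}
\newcommand*{\supp}{\operatorname{supp}}
\newcommand*{\loc}{\mathrm{loc}}
\newcommand*{\R}{\mathbb R}
\newcommand*{\bydef}{\overset{\rm def}{=}}
\newcommand*{\norm}[1]{\left\Vert #1\right\Vert}

\title[From QGSW to Euler along particle paths]{A Short Proof of Sharp Strong Convergence in Ideal Flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short and elementary proof of the theorem of Houamed and Maga\~na on the strong convergence of Yudovich solutions of the Quasi-Geostrophic Shallow-Water equation to those of the Euler equations, as the inverse Rossby radius vanishes. We first compare the two flow maps, by means of one pointwise inequality for the Biot--Savart kernel and one scalar differential inequality. The convergence of the vorticities in $L^\infty_tL^p_x$, endpoint included, and that of the velocities then follow in a few lines. No frequency decomposition, energy estimate or compactness method is needed.

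We also show that the continuity assumption in the endpoint case $p=\infty$ has to be understood as uniform continuity. The convergence in $L^\infty_{t,x}$ fails for a continuous datum, as well as for every non-circular elliptic patch.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction and Main results}

\subsection{Setup and Motivation}
A thin layer of fluid in fast rotation, whose free surface stays close to rest, is described to leading order by the quasi-geostrophic shallow-water equations (see \cite{Vallis}). In the plane, they read
\begin{equation}\label{QGSW}\tag{QGSW}
\begin{cases}
\partial_t\omega_\lambda+u_\lambda\cdot\nabla\omega_\lambda=0,\\
u_\lambda=\nabla^\perp(\lambda-\Delta)^{-1}\omega_\lambda,\\
\omega_\lambda|_{t=0}=\omega_{0,\lambda}.
\end{cases}
\end{equation}
Here $\omega_\lambda$ is the potential vorticity, $\nabla^\perp=(-\partial_2,\partial_1)$, and $\sqrt\lambda>0$ is the inverse Rossby radius. Setting $\lambda=0$ gives the Euler equations
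\begin{equation}\label{Euler}\tag{Euler}
\begin{cases}
\partial_t\Omega+v\cdot\nabla\Omega=0,\\
v=\nabla^\perp(-\Delta)^{-1}\Omega,\\
\Omega|_{t=0}=\Omega_0.
\end{cases}
\end{equation}

By the work of Yudovich \cite{Y63}, a datum in $L^1\cap L^\infty$ generates a unique global weak solution of \eqref{Euler}; see also \cite{MB,MP}. This class contains the vortex patches, among them the rotating ellipses of Kirchhoff \cite{K1876}. For \eqref{QGSW}, rotating patches were constructed by Dritschel, Hmidi and Renault \cite{DHR}. Maga\~na, Mateu and Orobitg \cite{MMO} developed the theory of weak solutions and justified the limit $\lambda\to0$ in little H\"older spaces.

In the Yudovich class, that limit was established by Houamed and Maga\~na \cite{HM}. Their result parallels the strong convergence of the vorticity in the inviscid limit \cite{AH,CCS,CDE} and in the $\alpha$-Euler approximation \cite{ACS}. Its proof, the only one we know of, combines endpoint commutator estimates in Besov spaces with the extrapolation compactness method of Ars\'enio and Houamed \cite{AH}. The purpose of this note is to replace it by an argument of about two pages, which uses little more than the inequalities of H\"older and Young.

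\subsection{Main results: Statements and Discussions}
A \emph{Yudovich solution} of \eqref{QGSW} or \eqref{Euler} is a distributional solution lying in $L^\infty_{\loc}(\R^+;L^1\cap L^\infty(\R^2))$. As in \cite{HM}, the existence of these solutions is taken for granted, and $\omega_\lambda$ and $\Omega$ always denote such solutions. The first statement below is \cite[Theorem 1.1]{HM}, with each hypothesis attached to the conclusion that needs it.

\begin{thm}[Strong convergence in the Yudovich class]\label{thm:main}
Let $T>0$. Assume that $\omega_{0,\lambda}$ and $\Omega_0$ are bounded in $L^1\cap L^\infty(\R^2)$, uniformly in $\lambda$, and that $\norm{\omega_{0,\lambda}-\Omega_0}_{L^2}\to0$ as $\lambda\to0$.
\begin{enumerate}
\item[(i)] For every $p\in(1,\infty)$,
\[
\lim_{\lambda\to0}\Big(\norm{\omega_\lambda-\Omega}_{L^\infty([0,T];L^p)}+\big\|\nabla^\perp\Delta^{-1}(\omega_\lambda-\Omega)\big\|_{L^\infty([0,T];L^\infty)}\Big)=0.
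\]
\item[(ii)] If $\norm{\nabla^\perp\Delta^{-1}(\omega_{0,\lambda}-\Omega_0)}_{L^2}\to0$, then
\[
\lim_{\lambda\to0}\big\|\nabla^\perp\Delta^{-1}(\omega_\lambda-\Omega)\big\|_{L^\infty([0,T];L^2)}=0.
\]
\item[(iii)] If $\norm{\omega_{0,\lambda}-\Omega_0}_{L^\infty}\to0$ and $\Omega_0$ is uniformly continuous, then
\[
\lim_{\lambda\to0}\norm{\omega_\lambda-\Omega}_{L^\infty([0,T];L^\infty)}=0.
\]
If $\Omega_0$ is only continuous, the same holds in $L^\infty([0,T];L^\infty(B))$ for every ball $B$.
\end{enumerate}
\end{thm}

The next theorem shows that the assumption on $\Omega_0$ in (iii) cannot be dropped. Its first part proves \cite[Theorem 1.2]{HM}, which asserts the existence of a class of discontinuous data with this property.

\begin{thm}[Sharpness of the endpoint convergence]\label{thm:main2}
Let $\omega_{0,\lambda}=\Omega_0$.
\begin{enumerate}
\item[(i)] If $\Omega_0$ is the indicator function of the interior of a non-circular ellipse, then
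\[
\norm{\omega_\lambda-\Omega}_{L^\infty((t_1,t_2);L^\infty)}\geq1\quad\text{for all }\lambda>0\text{ and }t_2>t_1>0.
\]
\item[(ii)] There is a continuous $\Omega_0\in L^1\cap L^\infty(\R^2)$ such that
\[
\norm{\omega_\lambda(t)-\Omega(t)}_{L^\infty}=1\quad\text{for all }\lambda>0\text{ and }t>0.
\]
\end{enumerate}
\end{thm}

\begin{rem}[Continuity and uniform continuity]
In \cite[Theorem 1.1]{HM}, the convergence in $L^\infty([0,T];L^\infty(\R^2))$ is stated for continuous $\Omega_0$. The last step of the proof given there uses uniform continuity, and Theorem \ref{thm:main2}(ii) shows that the statement is false without it. This is the only point where Theorem \ref{thm:main} asks for more than \cite{HM}. The distinction disappears for data that vanish at infinity.
\end{rem}

\begin{rem}[Rate of convergence]
When $\omega_{0,\lambda}=\Omega_0$, Proposition \ref{prop:flows} and \eqref{velocity} below give, for small $\lambda$,
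\[
\big\|\nabla^\perp\Delta^{-1}(\omega_\lambda-\Omega)\big\|_{L^\infty([0,T];L^2\cap L^\infty)}\leq C_T\,\lambda^{\frac12\exp(-CT)},
\]
where $C$ depends only on the size of $\Omega_0$ and has been enlarged to absorb a logarithm. This rate has the same form as the one in \cite{HM}.
\end{rem}

\begin{rem}[Other patches]
In \cite{HM}, the lower bound of Theorem \ref{thm:main2}(i) is derived for general non-circular simply connected patches with rectifiable boundary, from a rigidity theorem of G\'omez-Serrano, Park, Shi and Yao \cite{GPSY}. We do not revisit that larger class. Ellipses suffice for sharpness and require no such theorem.
\end{rem}

\subsection{Challenges and Methods of proof}

\subsubsection*{Strong limit}
The proof in \cite{HM} first obtains convergence in a Besov space of negative order. It then recovers the lost derivative by showing that high frequencies vanish, and turns to the flow maps last, for the case $p=\infty$. We begin with the flow maps instead. Once they are known to be uniformly close, there is no derivative to recover: each vorticity is its datum composed with a measure-preserving map, and a density argument treats all exponents at once.

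The method is classical, and we owe its ingredients to earlier work. Comparing two flows through the Biot--Savart kernel is the approach to uniqueness of Marchioro and Pulvirenti \cite{MP}; see also Crippa and Stefani \cite{CS}. Oliver and Shkoller \cite{OS} applied it to a perturbed kernel, that of the vortex blob method. The two closest works concern the dependence of Euler flows on their data. Drivas and La \cite{DL} estimate the uniform distance between the flows, and Nguyen \cite{N} passes from flows to vorticities by density, in bounded domains. That last step also appears in \cite{ACS,CCS}. Finally, the $O(\sqrt\lambda)$ bound on the difference of the two kernels is in \cite[Lemma 2.2]{HM}; we reprove it without the Fourier transform.

Two devices keep the argument short. First, a single pointwise majorant (Lemma \ref{lem:key}) controls the displacement of the source and of the point of observation together. It avoids the case analysis of \cite{DL}, and it also gives the $L^2$ bound on the velocities, a relative of Loeper's estimate \cite{L}, so that no energy method is required. Second, we never estimate the distance between the inverse flows, for which \cite{N} uses a second Osgood argument.

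\subsubsection*{Sharpness}
As observed in \cite{HM}, if a patch solves both equations, then the difference of the two velocities is tangent to its boundary. For an ellipse, one reflection in the style of the moving plane method shows that this is impossible. The continuous counterexample rests on the far field: the Euler velocity decays like $|x|^{-1}$ and the QGSW velocity decays faster, so the two flows separate a small enough bump placed far enough away.

\section{Tool Box}

We write $A\lesssim B$ if $A\leq CB$ for an absolute constant $C$. The norm of an intersection of spaces is the sum of the norms. For a measure-preserving homeomorphism $X$ of $\R^2$, we set
\[
X_\#f\bydef f\circ X^{-1},
\]
which has the same Lebesgue norms as $f$. We also use the modulus
\[
\mu(r)\bydef r\log(e+1/r),\qquad\mu(0)\bydef0.
\]
It is continuous and increasing, and $r\leq\mu(r)$, $\mu(2r)\leq2\mu(r)$.

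\subsection{Technical lemmas}
Let $K$ and $K_\lambda$ be the kernels of $\nabla^\perp(-\Delta)^{-1}$ and $\nabla^\perp(\lambda-\Delta)^{-1}$. Thus $v=K*\Omega$, $u_\lambda=K_\lambda*\omega_\lambda$ and
\[
K(x)=-\frac{x^\perp}{2\pi|x|^2},\qquad x^\perp=(-x_2,x_1).
\]

\begin{lem}[The two kernels]\label{lem:kernel}
We have $K_\lambda(x)=m(\sqrt\lambda|x|)K(x)$, where $0<m(r)<1$, $1-m(r)\leq r$ and $m(r)\leq4r^{-2}$ for all $r>0$. In particular,
\begin{equation}\label{kernel:bounds}
\norm{K_\lambda-K}_{L^\infty}\leq\sqrt\lambda,\qquad\norm{K*f}_{L^\infty}+\norm{K_\lambda*f}_{L^\infty}\lesssim\norm f_{L^{4/3}\cap L^4}.
\end{equation}
\end{lem}

\begin{proof}
The kernel of $(\lambda-\Delta)^{-1}$ is $G_\lambda(x)=\int_0^\infty(4\pi s)^{-1}e^{-\lambda s-|x|^2/(4s)}\,ds$. Applying $\nabla^\perp$ and substituting $\sigma=|x|^2/(4s)$ gives the formula for $K_\lambda$, with
\[
m(r)=\int_0^\infty e^{-\sigma}e^{-r^2/(4\sigma)}\,d\sigma\in(0,1).
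\]
The inequalities $1-e^{-a}\leq\sqrt a$ and $e^{-a}\leq1/a$ yield $1-m(r)\leq\frac{\sqrt\pi}2r$ and $m(r)\leq4r^{-2}$. The first bound in \eqref{kernel:bounds} follows. The second is H\"older's inequality, since $|K_\lambda|\leq|K|$ and $K$ belongs to $L^{4/3}$ inside the unit disc and to $L^4$ outside it.
\end{proof}

\begin{lem}[Displacing the vorticity]\label{lem:key}
Let $f\in L^1\cap L^\infty(\R^2)$, and let $X,Y$ be measure-preserving homeomorphisms of $\R^2$ with $\norm{X-Y}_{L^\infty}\leq\delta<\infty$. Then
\begin{align}
|(K*X_\#f)(x)-(K*Y_\#f)(x')|&\lesssim\mu(\delta)\norm f_{L^{4/3}\cap L^\infty}\quad\text{if }|x-x'|\leq\delta,\label{key:infty}\\
\norm{K*(X_\#f-Y_\#f)}_{L^2}&\lesssim\mu(\delta)\norm f_{L^{4/3}\cap L^2}.\label{key:two}
\end{align}
\end{lem}

\begin{proof}
We may assume that $\delta>0$. Set
\[
k(z)\bydef\frac{\delta}{|z|(|z|+\delta)}.
\]
Let $0<|a|\leq|b|$ and $d=|a-b|\leq2\delta$. Since $|a|+d\leq3|b|$,
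\[
|K(a)-K(b)|=\frac{d}{2\pi|a||b|}\leq\frac{3d}{2\pi|a|(|a|+d)}\leq k(a).
\]
By symmetry, $|K(a)-K(b)|\leq k(a)+k(b)$ whenever $a,b\neq0$ and $|a-b|\leq2\delta$. Take $a=x-X(y)$ and $b=x'-Y(y)$, multiply by $|f(y)|$ and integrate in $y$. This gives
\begin{equation}\label{pointwise}
|(K*X_\#f)(x)-(K*Y_\#f)(x')|\leq(k*X_\#|f|)(x)+(k*Y_\#|f|)(x').
\end{equation}
Inside the unit disc, $k$ has integral $2\pi\delta\log(1+1/\delta)\lesssim\mu(\delta)$. Outside it, $k(z)\leq\delta|z|^{-2}$, so its norm in $L^{4/3}\cap L^4$ is $\lesssim\delta$. Young's inequality therefore yields
\[
\norm{k*h}_{L^q}\lesssim\mu(\delta)\norm h_{L^{4/3}\cap L^q},\qquad q\in\{2,\infty\}.
\]
Inserting this in \eqref{pointwise}, with $x'=x$ when $q=2$, proves both claims.
\end{proof}

\subsection{Flow maps}
We use the following classical fact on \emph{linear} transport; see \cite{AB,BC} and \cite[Chapter 8]{MB}. Let $b$ be a bounded, divergence-free vector field on $[0,T]\times\R^2$ with $|b(t,x)-b(t,x')|\leq C\mu(|x-x'|)$. Then the equation
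\[
X_t(x)=x+\int_0^tb(s,X_s(x))\,ds
\]
has a unique solution. Each $X_t$ is a measure-preserving homeomorphism, and both $X_t(x)$ and $X_t^{-1}(x)$ are continuous in $(t,x)$. Moreover, $(X_t)_\#f_0$ is the only distributional solution in $L^\infty([0,T];L^1)$ of $\partial_tf+\div(bf)=0$ with datum $f_0\in L^1$.

This applies to the velocities of Yudovich solutions. They are bounded by \eqref{kernel:bounds}. They have modulus $\mu$ by \eqref{key:infty} with $X=Y=\id$, because $v=K*\Omega$, $u_\lambda=K*(\omega_\lambda-\lambda G_\lambda*\omega_\lambda)$ and $\norm{\lambda G_\lambda}_{L^1}=1$. Denoting by $\Phi^\lambda_t$ and $\Phi_t$ the flows of $u_\lambda$ and $v$, and omitting $t$ when it is clear, we thus have
\[
\omega_\lambda=\Phi^\lambda_\#\omega_{0,\lambda},\qquad\Omega=\Phi_\#\Omega_0.
\]
From now on, $C$ denotes a constant depending only on the common bound of the data in $L^1\cap L^\infty$. By \eqref{kernel:bounds},
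\begin{equation}\label{speed}
|\Phi^\lambda_t(x)-x|+|\Phi_t(x)-x|\leq Ct.
\end{equation}

\section{Convergence of the flow maps}

We introduce
\[
g_\lambda\bydef\omega_{0,\lambda}-\Omega_0,\qquad\varepsilon_\lambda\bydef\sqrt\lambda+\norm{g_\lambda}_{L^{4/3}\cap L^4},\qquad\delta_\lambda(t)\bydef\|\Phi^\lambda_t-\Phi_t\|_{L^\infty}.
\]
The function $\delta_\lambda$ is finite and continuous, because the velocities are bounded. Under the assumptions of Theorem \ref{thm:main}, interpolation shows that $g_\lambda\to0$ in $L^p$ for every $p\in(1,\infty)$. In particular, $\varepsilon_\lambda\to0$.

\begin{prop}\label{prop:flows}
Under the assumptions of Theorem \ref{thm:main}, for all small enough $\lambda$,
\[
\sup_{t\in[0,T]}\delta_\lambda(t)\leq2\,(CT\varepsilon_\lambda)^{\exp(-CT)}.
\]
\end{prop}

\begin{proof}
We write
\[
u_\lambda=(K_\lambda-K)*\omega_\lambda+K*\Phi^\lambda_\#g_\lambda+K*\Phi^\lambda_\#\Omega_0,\qquad v=K*\Phi_\#\Omega_0.
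\]
By \eqref{kernel:bounds}, the first two terms of $u_\lambda$ are bounded by $C\varepsilon_\lambda$. The third is compared with $v$ by \eqref{key:infty}. Hence
\[
\big|u_\lambda(t,\Phi^\lambda_t(x))-v(t,\Phi_t(x))\big|\leq C\varepsilon_\lambda+C\mu(\delta_\lambda(t)),
\]
and, after integration in time,
\[
\delta_\lambda(t)\leq y(t)\bydef CT\varepsilon_\lambda+C\int_0^t\mu(\delta_\lambda(s))\,ds,\qquad t\in[0,T].
\]
We conclude by Osgood's argument. We have $y>0$ and $0\leq y'\leq C\mu(y)$, so that
\[
\frac d{dt}\log\Big(e+\frac1y\Big)=-\frac{y'}{y(1+ey)}\geq-C\log\Big(e+\frac1y\Big).
\]
It follows that $e+1/y(T)\geq y(0)^{-\exp(-CT)}$. The right-hand side exceeds $2e$ for small $\lambda$, and then $y(T)\leq2y(0)^{\exp(-CT)}$.
\end{proof}

\section{Proof of the main theorems}

\subsection{Strong convergence in the Yudovich class}

\begin{proof}[Proof of Theorem \ref{thm:main}]
All limits below are taken as $\lambda\to0$, uniformly in $t\in[0,T]$.

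\emph{Vorticities.} For $\phi\in C_c(\R^2)$, we decompose
\begin{equation}\label{split}
\omega_\lambda-\Omega=\Phi^\lambda_\#g_\lambda+\Phi^\lambda_\#(\Omega_0-\phi)-\Phi_\#(\Omega_0-\phi)+\big(\Phi^\lambda_\#\phi-\Phi_\#\phi\big).
\end{equation}
The function $\phi_t(x)\bydef\phi(\Phi_t^{-1}(x))$ does not depend on $\lambda$. It is continuous on $[0,T]\times\R^2$ and compactly supported by \eqref{speed}, hence uniformly continuous. The last term of \eqref{split}, composed with $\Phi^\lambda_t$, equals
\[
\phi_t\circ\Phi_t-\phi_t\circ\Phi^\lambda_t.
\]
This function tends to zero uniformly by Proposition \ref{prop:flows}, and it vanishes outside a set of measure at most $2|\supp\phi|$. So the last term of \eqref{split} tends to zero in every $L^p$, and
\[
\limsup_{\lambda\to0}\norm{\omega_\lambda-\Omega}_{L^\infty([0,T];L^p)}\leq\limsup_{\lambda\to0}\norm{g_\lambda}_{L^p}+2\norm{\Omega_0-\phi}_{L^p},\qquad1\leq p\leq\infty.
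\]
If $1<p<\infty$, then $g_\lambda\to0$ in $L^p$ and $C_c$ is dense, which proves the convergence of the vorticities in (i). If $\Omega_0$ is uniformly continuous, then, being integrable, it vanishes at infinity and is a uniform limit of functions in $C_c$. This proves the first claim in (iii). If $\Omega_0$ is only continuous, choose $\phi=\Omega_0$ on the $CT$-neighborhood of $B$. By \eqref{speed}, the two middle terms of \eqref{split} vanish on $B$, which proves the second claim.

\emph{Velocities.} We have
\[
-\nabla^\perp\Delta^{-1}(\omega_\lambda-\Omega)=K*\Phi^\lambda_\#g_\lambda+K*\big(\Phi^\lambda_\#\Omega_0-\Phi_\#\Omega_0\big).
\]
By Lemma \ref{lem:key}, the last term is at most $C\mu(\delta_\lambda(t))$ in $L^2\cap L^\infty$. The first is at most $C\varepsilon_\lambda$ in $L^\infty$, by \eqref{kernel:bounds}. In $L^2$, it differs from $K*g_\lambda$ by at most $C\mu(CT)\varepsilon_\lambda$, by \eqref{speed} and \eqref{key:two} with $X=\Phi^\lambda_t$ and $Y=\id$. Therefore
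\begin{equation}\label{velocity}
\begin{aligned}
\big\|\nabla^\perp\Delta^{-1}(\omega_\lambda-\Omega)(t)\big\|_{L^\infty}&\leq C\varepsilon_\lambda+C\mu(\delta_\lambda(t)),\\
\big\|\nabla^\perp\Delta^{-1}(\omega_\lambda-\Omega)(t)\big\|_{L^2}&\leq\big\|\nabla^\perp\Delta^{-1}g_\lambda\big\|_{L^2}+C\mu(CT)\varepsilon_\lambda+C\mu(\delta_\lambda(t)).
\end{aligned}
\end{equation}
Together with Proposition \ref{prop:flows}, this completes the proof of (i) and (ii).
\end{proof}

\subsection{Sharpness of the uniform convergence}

\begin{proof}[Proof of Theorem \ref{thm:main2}(i)]
The Euler solution is Kirchhoff's vortex $\Omega(t)=\mathds 1_{E_t}$, where $E_t$ is the initial ellipse rotating rigidly about its center (see \cite{K1876} and \cite[Chapter 8]{MB}). Both $\omega_\lambda$ and $\Omega$ take their values in $\{0,1\}$. Hence, if the lower bound fails, they coincide almost everywhere on $(t_1,t_2)\times\R^2$. Subtracting the two equations gives, for $t\in(t_1,t_2)$,
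\[
\div(w\mathds 1_{E_t})=0,\qquad w\bydef(K-K_\lambda)*\mathds 1_{E_t}.
\]
As $w$ is continuous and divergence-free, it must be tangent to $\partial E_t$.

Fix such a time $t$ and a point of $\partial E_t$ other than the four vertices. After a translation and a rotation, this point is the origin, the inner normal there is $e_2$, and
\[
E_t=\{y:\ \alpha y_1^2+2\beta y_1y_2+\gamma y_2^2<y_2\}\subset\{y_2>0\},
\]
with a positive definite quadratic form. We have $\beta\neq0$, since the origin is not on an axis of symmetry. By Lemma \ref{lem:kernel},
\[
w(0)\cdot e_2=\frac1{2\pi}\int_{E_t}\frac{y_1}{|y|^2}\Big(1-m(\sqrt\lambda|y|)\Big)\,dy.
\]
The integrand is odd in $y_1$ and positive for $y_1>0$. Each nonempty horizontal slice of $E_t$ is an interval centered at $-\beta y_2/\alpha$, so its contribution is nonzero and has the sign of $-\beta$. Thus $w(0)\cdot e_2\neq0$, a contradiction.
\end{proof}

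\begin{proof}[Proof of Theorem \ref{thm:main2}(ii)]
Let
\[
\Omega_0\bydef\sum_{n\geq1}\theta_n,\qquad\theta_n(x)\bydef\big(1-8^n|x-x_n|\big)_+,\qquad x_n\bydef2^ne_1.
\]
This function is continuous, takes its values in $[0,1]$, and has a finite integral $A>0$. Fix $\lambda>0$ and $t>0$. By \eqref{speed}, up to time $t$ both flows keep $\supp\theta_k$ inside the ball $B_k$ of center $x_k$ and radius $1+Ct$. For large $n$, the ball $B_n$ is at distance at least $2^{n-2}$ from all the others. We claim that, as $n\to\infty$,
\begin{equation}\label{far}
2^nu_\lambda(s,x)\to0\quad\text{and}\quad2^nv(s,x)\to AK(e_1),\qquad\text{uniformly for }(s,x)\in[0,t]\times B_n.
\end{equation}

Indeed, by \eqref{kernel:bounds}, the $n$-th bump contributes $O(\norm{\theta_n}_{L^{4/3}\cap L^4})=O(2^{-3n/2})$ to either velocity. The other bumps contribute $O(\lambda^{-1}2^{-3n})$ to $u_\lambda$, since $|K_\lambda(z)|\leq\lambda^{-1}|z|^{-3}$ by Lemma \ref{lem:kernel}. By homogeneity, their contribution to $2^nv$ is
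\[
\sum_{k\neq n}\int_{\R^2}K\big(2^{-n}(x-\Phi_s(y))\big)\,\theta_k(y)\,dy.
\]
The argument of $K$ has modulus at least $1/4$ and, for each fixed $k$, tends uniformly to $e_1$. Dominated convergence for the series gives \eqref{far}.

Integrating \eqref{far} along trajectories, we find, uniformly for $y\in\supp\theta_n$,
\[
2^n\big(\Phi^\lambda_t(x_n)-x_n\big)\to0,\qquad2^n\big(\Phi_t(y)-x_n\big)\to tAK(e_1)\neq0.
\]
For large $n$, the point $z=\Phi^\lambda_t(x_n)$ therefore lies outside $\Phi_t(\supp\theta_n)$. It also lies in $B_n$, hence outside $\Phi_t(\supp\theta_k)$ for all $k\neq n$. So $\omega_\lambda(t,z)=1$ and $\Omega(t,z)=0$. Both functions are continuous with values in $[0,1]$, and the conclusion follows.
\end{proof}

\end{document}
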